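\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\fdesc}{\textup{f-desc}}
\newcommand{\MW}{\textup{MW}}
\newcommand{\HPdesc}{\operatorname{HP}^{\fdesc}}
\newcommand{\WAdesc}{\operatorname{WA}^{\fdesc}}
\newcommand{\HPmw}{\operatorname{HP}^{\MW}}
\newcommand{\WAmw}{\operatorname{WA}^{\MW}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

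\begin{document}

\title[From the Hasse principle to weak approximation]{From the Hasse principle to weak approximation on subvarieties of abelian varieties: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Creutz showed that if finite descent accounts for every failure of the Hasse principle among subvarieties of abelian varieties over a global field, then it also accounts for every failure of weak approximation among them. We give a self-contained proof in which the only theorem of global arithmetic used is Chebotarev's. We also reduce the companion result for the Mordell-Weil sieve to a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a proper scheme over a global field $k$, and let $Y \to X$ be an fppf torsor under a finite $k$-group scheme $G$. A \defi{model} of $Y$ at a point $x=(x_v)$ of $X(\A_k)=\prod_v X(k_v)$ is a $G$-torsor $E$ over $k$ such that $E_{k_v}\simeq Y_{x_v}$ for all places $v$. If a model exists, then $x$ \defi{survives} $Y$. We write $X(\A_k)^{\fdesc}$ for the set of points that survive all such torsors.

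Suppose now that $X$ is a subvariety, by which we mean a closed subscheme, of a torsor $T$ under an abelian variety $A$. As in \cite[Theorem 2.1]{Cr}, approximation takes place in the space $T(\A_k)_\bullet$ of connected components of $T(\A_k)$ (see Remark~\ref{rem:real}). Let $X(\A_k)^{\fdesc}_\bullet$ be the image of $X(\A_k)^{\fdesc}$ in this space. We compare two properties of $X$.
\begin{align*}
\HPdesc:&\qquad \text{$X(\A_k)^{\fdesc}\neq\emptyset$ implies $X(k)\neq\emptyset$.}\\
\WAdesc:&\qquad \text{$X(k)$ is dense in $X(\A_k)^{\fdesc}_\bullet$.}
\end{align*}
When $T=A$, let $X(\A_k)^{\MW}$ consist of the adelic points of $X$ whose image in $A(\A_k)_\bullet$ lies in the closure $\overline{A(k)}$. Using this set in place of $X(\A_k)^{\fdesc}$ defines $\HPmw$ and $\WAmw$. We give new proofs of the two main results of Creutz \cite{Cr}. Their sharper forms are Theorems~\ref{thm:precise} and~\ref{thm:MW} below.

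\begin{Theorem}[Creutz]\label{thm:main}
Suppose that every subvariety of an abelian variety over $k$ satisfies $\HPdesc$. Then every such subvariety satisfies $\WAdesc$.
\end{Theorem}

\begin{Theorem}[Creutz]\label{thm:MWintro}
Fix an abelian variety $A$ over $k$, and suppose that all its subvarieties satisfy $\HPmw$. Then they all satisfy $\WAmw$.
\end{Theorem}

For the conjectures behind these statements, and the cases in which they are known, see \cite{Stoll,PV,CV,Cr2}. Theorem~\ref{thm:main} has precursors for curves in \cite[Section 8]{Stoll} and in the work of Nakamura and Tamagawa on the section conjecture.

We keep Creutz's plan of lifting an adelic point to an $n$-covering and applying $\HPdesc$ there. The difficulty is to find a lift that still survives finite descent. In \cite{Cr} this is quoted from Stoll \cite[Proposition 5.17]{Stoll}. It is then combined with the finiteness of Selmer sets (a theorem of Milne in the non-\'etale case) and the structure of $A(k_v)$ (Mattuck's theorem, formal groups) to construct a basis for the topology on $X(\A_k)^{\fdesc}_\bullet$. We use none of these. Instead we observe that an \'etale torsor together with torsors over finitely many of its twists is a single torsor under a larger finite group scheme, and that a model of this torsor supplies the lift. No Galois closures or reductions to the connected case are needed for this. Over number fields, Section~\ref{sec:lift} is the entire proof.

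Over function fields one must also lift through inseparable coverings. For this, \cite{Cr} asserts that Stoll's argument carries over. Towers of non-\'etale torsors are delicate, however (see the introduction to \cite{ABETZ}), so we prove this step in full in Section~\ref{sec:p}.

Several ideas are borrowed. Handling a torsor over a finite \'etale torsor by Weil restriction is familiar from \cite{Sk,CDX}, and the stack of towers is studied in \cite[Section 3]{ABETZ}. Our compactness argument is in the spirit of \cite[Proposition 5.17]{Stoll} and \cite[Theorem 2.1]{HS}. Lemma~\ref{lem:bundle} is an elementary variant of part of \cite[Theorem III]{ABETZ}, where $\HH^1$ plays the same role. The link between Frobenius-trivial bundles and infinitesimal torsors is known from \cite{MS}.

\section{Lifting points of $X(\A_k)^{\fdesc}$}\label{sec:lift}

A \defi{covering} of $T$ is a morphism $T'\to T$ from a torsor under an abelian variety $A'$ that is equivariant for an isogeny $\phi:A'\to A$. It is a geometrically connected torsor under $\ker\phi$. The goal of this section is the following form of Theorem~\ref{thm:main}.

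\begin{Theorem}\label{thm:precise}
Let $X\subset T$ be a subvariety whose pullback along every covering of $T$ satisfies $\HPdesc$. Then for all $x\in X(\A_k)^{\fdesc}$ and $n\ge1$ there is $P\in X(k)$ with $x-P\in nA(\A_k)$. In particular, $X$ satisfies $\WAdesc$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A torsor $T'$ under an abelian variety $A'$ has a point over a finite separable extension $L/k$. So it embeds in the abelian variety $\Res_{L/k}T'_L\simeq\Res_{L/k}A'_L$. The pullbacks in Theorem~\ref{thm:precise} are therefore subvarieties of abelian varieties, and that theorem applies.
\end{proof}

In the three lemmas below, $X$ is any proper $k$-scheme and $Y\to X$ is a torsor under a finite $k$-group scheme $G$. The \defi{twist} of $Y$ by a $G$-torsor $E$ over $k$ is the $X$-scheme $Y^E=\Isom_G(E_X,Y)$. Thus $x$ lifts to $Y^E(\A_k)$ exactly when $E$ is a model of $Y$ at $x$. We write $k^s$ for a separable closure of $k$, and recall that each $k_v/k$ is separable. The first lemma is standard.

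\begin{Lemma}\label{lem:finite}
Up to isomorphism, $Y$ has only finitely many models at a given $x\in X(\A_k)$.
\end{Lemma}

\begin{proof}
If $E$ is one model, then $E'\mapsto\Isom_G(E,E')$ identifies the models with the everywhere locally trivial torsors under the finite group scheme $G'=\Aut_G(E)$. Since $k_v/k$ is separable, such a torsor has a $k^s$-point. It is therefore given by a cocycle $\Gal(k^s/k)\to G'(k^s)$ that is a coboundary on every decomposition group. Fix a finite Galois extension $L/k$ with $G'(L)=G'(k^s)$. On $\Gal(k^s/L)$ the cocycle is a homomorphism killing all decomposition groups, so it is trivial there by Chebotarev's theorem. Hence it is one of the finitely many maps $\Gal(L/k)\to G'(L)$.
\end{proof}

\begin{Lemma}\label{lem:etale}
If $G$ is \'etale, then every $x\in X(\A_k)^{\fdesc}$ lifts to $Y^E(\A_k)^{\fdesc}$ for some $E$.
\end{Lemma}

\begin{proof}
Let $E_1,\dots,E_s$ be the models of $Y$ at $x$. For a $G$-torsor $Q$ over a $k$-scheme $S$, put $Q^*=\coprod_i Q^{E_i}$. The set $\Phi$ of points of $Y^*(\A_k)$ above $x$ is a product of finite sets, so it is compact.

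Let $Z\to Y^*$ be a torsor under a finite $k$-group scheme $H$. A \defi{tower} over $S$ is a pair $(Q,R)$ consisting of a $G$-torsor $Q\to S$ and an $H$-torsor $R\to Q^*$. \'Etale locally, $Q^*$ is a disjoint union of copies of $S$, so every tower is fppf locally isomorphic to the trivial tower $(G,G^*\times H)$. By descent, towers are the same as torsors under the automorphism group $\Gamma$ of the trivial tower, compatibly with base change. The group scheme $\Gamma$ is finite, since over $k^s$ it is $H^{\deg G^*}\rtimes G$. As $x$ survives all $\Gamma$-torsors, $(Y,Z)$ has a model at $x$. That is, there are a tower $(Q,R)$ over $k$ and isomorphisms
\[
\iota_v:(Q,R)_{k_v}\longrightarrow (Y,Z)_{x_v}\qquad\text{for all $v$.}
\]
Let $C_Z\subset\Phi$ be the set of points $(\iota_v(u))_v$, for all choices of $(Q,R)$, of the $\iota_v$, and of $u\in Q^*(k)$. It has the following properties.
\begin{enumerate}
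\item $C_Z$ is nonempty, because $Q$ is a model of $Y$ and so some $Q^{E_i}=\Isom_G(E_i,Q)$ has a $k$-point.
\item $C_Z$ is closed. By Lemma~\ref{lem:finite} there are finitely many triples $(Q,R,u)$ up to isomorphism, and each contributes a product of finite sets.
\item $C_{Z\times_{Y^*}Z'}\subset C_Z\cap C_{Z'}$ for any torsor $Z'\to Y^*$ under a finite $H'$. To see this, push a model forward along the projections of $H\times H'$.
\item Each point $(\iota_v(u))_v$ of $C_Z$ lies in a single $Y^{E_i}(\A_k)$. It survives $Z$, with model $R_u$.
\end{enumerate}
By (1)--(3) and compactness, some $y$ lies in $C_Z$ for all $H$ and $Z$. By (4), $y\in Y^{E_i}(\A_k)$ for some $i$. Any torsor over $Y^{E_i}$ extends to $Y^*$ by the trivial torsor on the other pieces, so (4) gives $y\in Y^{E_i}(\A_k)^{\fdesc}$.
\end{proof}

The next lemma has no content in characteristic $0$, where infinitesimal group schemes are trivial. It is proved in Section~\ref{sec:p}.

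\begin{Lemma}\label{lem:inf}
If $G$ is infinitesimal, then every $y\in Y(\A_k)$ above a point $x\in X(\A_k)^{\fdesc}$ lies in $Y(\A_k)^{\fdesc}$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
The hypothesis applied to the identity covering gives $X(k)\ne\emptyset$, so we may identify $T$ with $A$. Factor multiplication by $n$ as
\[
A\xrightarrow{\ \psi\ }A_1=A/A[n]^0\xrightarrow{\ \phi\ }A,
\]
where $\phi$ is \'etale and $\ker\psi$ is infinitesimal. By Lemma~\ref{lem:etale}, $x$ lifts to $x_1\in X_1(\A_k)^{\fdesc}$, where $X_1\subset T_1$ is the pullback of $X$ along a twist $T_1\to T$ of $\phi$. Then $X_1(k)\neq\emptyset$, so we may identify $T_1$ with $A_1$. Since $x_1$ survives the restriction of $\psi$, it lifts to $x_2\in X_2(\A_k)$, where $X_2\subset T_2$ is the pullback of $X_1$ along a twist $T_2\to T_1$ of $\psi$. By Lemma~\ref{lem:inf}, $x_2\in X_2(\A_k)^{\fdesc}$. (Over a number field, $X_2=X_1$ and $x_2=x_1$.)

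The composite $g:T_2\to T$ is a covering, equivariant for multiplication by $n$. By hypothesis there is $P_2\in X_2(k)$, and $P=g(P_2)\in X(k)$ satisfies $x-P=n(x_2-P_2)$.

Finally, the group $A(\A_k)_\bullet$ is compact and totally disconnected. So every neighbourhood of $0$ contains an open subgroup, and hence contains $nA(\A_k)_\bullet$, where $n$ is the index of that subgroup. This gives $\WAdesc$.
\end{proof}

\begin{Remark}
Over a number field, Theorem~\ref{thm:main} also holds if subvarieties are required throughout to be smooth and geometrically connected. Take a point of $X(k)$ as origin. The component of $[n]^{-1}X$ through $0$ is a geometrically connected torsor over $X$ under a subgroup of $A[n]$, and one applies Lemma~\ref{lem:etale} to this torsor instead.
\end{Remark}

\begin{Remark}\label{rem:real}
At real places one should not try to separate components of $X(\mathbb R)$ that lie in one component of $T(\mathbb R)$. Take $A/\mathbb Q$ with $\dim A\geq3$ and $A(\mathbb Q)=0$. By the theorems of Stone-Weierstrass and Bertini, there is a smooth ample divisor $X\ni0$ with at least two real components in the identity component of $A(\mathbb R)$. Finite torsors over $X$ extend to $A$ by the Lefschetz theorem. So the point that is $0$ at all primes, and at infinity lies on such a component not containing $0$, survives finite descent. It is a limit of points of $X(\mathbb Q)$ only after those components are identified.
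\end{Remark}

\section{Infinitesimal torsors}\label{sec:p}

In this section $k$ has characteristic $p>0$, and $F$ denotes the absolute Frobenius. Let $X$ be proper over $k$, let $Y\to X$ be a torsor under an infinitesimal group scheme $G$, and let $Z\to Y$ be a torsor under a finite group scheme $H$. The direct image of $\calO_Z$ on $X$ is a vector bundle $V$, say of rank $r$. We will obtain a model of $Z$ by finding bases of the fibres $V_{x_v}$ in which the structure constants lie in $k$ and do not depend on $v$.

\begin{Lemma}\label{lem:bundle}
There are $m\geq1$ and a torsor $X_1\to X$ under a finite \'etale group scheme such that $F^{m*}V$ becomes trivial on every twist of $X_1$.
\end{Lemma}

\begin{proof}
Say that a statement about a proper $k$-scheme $S$ holds \defi{eventually} if it holds after pullback along some composite of Frobenius morphisms and finite \'etale morphisms of constant positive degree. Such composites are finite, so the pullback is again proper over $k$.

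(a) \emph{A torsor $W\to S$ under a finite group scheme $\Gamma$ is eventually trivial.} Indeed, $W'=W/\Gamma^0$ is a finite \'etale torsor over $S$. For large $m$, the $p^m$-th power of every local function on $W$ is $\Gamma^0$-invariant, so $F^m:W'\to W'$ factors through $W$.

(b) \emph{A class $\xi\in\HH^1(S,\calO_S)$ is eventually zero.} This vector space has finite dimension, so there is a nontrivial relation $\sum c_iF^{i*}\xi=0$ with $c_i\in k$. Hence $\xi$ comes from a torsor under the finite kernel of the isogeny $z\mapsto\sum c_iz^{p^i}$ of $\mathbb G_a$, and (a) applies.

By (a), eventually $Y=X\times G$ and $Z$ is trivial over $X\times\{1\}$. Filter the local Artinian ring $\calO(G)$ by ideals with successive quotients $k$. Since $Z$ is flat over $Y$, this filters $V$ with successive quotients the trivial bundle $V\otimes_{\calO(G)}k$. By (b) these extensions eventually split, so $V$ is eventually trivial.

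Frobenius commutes with all morphisms. Hence some $F^{m*}V$ with $m\geq 1$ becomes trivial on a finite \'etale $X$-scheme of constant degree $d>0$, and so on the $S_d$-torsor $X_1$ of orderings of its fibres. On any twist of $X_1$, this bundle is then trivial over $k^s$. By properness, its bases form a nonempty Zariski open subset of the affine space of $r$-tuples of global sections. That subset has a $k$-point because $k$ is infinite.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inf}]
We show that $y$ survives $Z$. By Lemma~\ref{lem:etale}, $x$ lifts to a point surviving finite descent on a twist of $X_1$. Base change to this twist does not alter the fibres $Z_{y_v}$, so we may assume that $F^{m*}V$ has a basis $\varepsilon$. Put $q=p^m$.

The bases $e$ of $V$ with $F^{m*}e=\varepsilon$ form a torsor $W\to X$ under the finite kernel of the map $\GL_r\to\GL_r$ that raises entries to the $q$-th power. By Hilbert's Theorem 90, a model of $W$ at $x$ is the fibre $E$ of this map over some $\gamma\in\GL_r(k)$. Given an isomorphism $\theta_v:E_{k_v}\to W_{x_v}$, the basis $\theta_v(g)g^{-1}$ is independent of the point $g$ of $E_{k_v}$, so it descends to a basis $e_v$ of $V_{x_v}$. After replacing $\varepsilon$ by $\varepsilon\gamma^{-1}$, we have
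\[
F^{m*}e_v=\varepsilon(x_v)\qquad\text{for all $v$.}
\]

Fix a $k$-basis of $\calO(H)$. The $X$-scheme $Z$ with its $H$-action is described by $\calO_X$-linear maps
\[
\calO_X\to V,\qquad V\otimes V\to V,\qquad V\to V\otimes_k\calO(H).
\]
Consider one matrix entry of one of these maps, and let $a_v\in k_v$ be its value on the fibre at $x_v$ in the basis $e_v$. Then $a_v^q=b(x_v)$, where $b\in\calO(X)$ is the same entry of the Frobenius pullback of the map in the basis $\varepsilon$.

Choose $t\in k\setminus k^p$. Since $x$ survives the $\alpha_q$-torsor $z^q=tb$, and $\HH^1(K,\alpha_q)=K/K^q$ for every field $K\supset k$, there is $c\in k$ with
\[
ta_v^q-c\in k_v^q\qquad\text{for all $v$.}
\]
The elements $1,t,\dots,t^{q-1}$ form a basis both of $k$ over $k^q$ and of $k_v$ over $k_v^q$. Writing $c=\sum c_i^qt^i$ with $c_i\in k$ and comparing coefficients of $t$ gives $a_v=c_1$ for every $v$.

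These constants define a finite $k$-scheme $Z_0$ with an $H$-action, together with equivariant isomorphisms $(Z_0)_{k_v}\simeq Z_{x_v}$. Put $Y_0=\Spec\calO(Z_0)^H$. Invariants commute with field extension, so $(Y_0)_{k_v}\simeq Y_{x_v}$ and $Z_0\to Y_0$ is an $H$-torsor. The only geometric point of $Y_{x_v}$ is $y_v$. Thus $Y_0$ has a single point, whose residue field is purely inseparable over $k$ and embeds in $k_v$. This point is therefore $k$-rational, and the fibre of $Z_0$ above it is a model of $Z$ at $y$.
\end{proof}

\section{The Mordell-Weil sieve}

Theorem~\ref{thm:MWintro} is a consequence of the following statement, which is \cite[Theorem 4.1]{Cr}.

\begin{Theorem}\label{thm:MW}
Let $X\subset A$ be a subvariety. Suppose that $\rho^{-1}(X)$ satisfies $\HPmw$ for each map $\rho(a)=P+na$, where $P\in A(k)$ and $n\geq1$. Then $X$ satisfies $\WAmw$.
\end{Theorem}

\begin{proof}
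Let $x\in X(\A_k)^{\MW}$ and $n\geq1$. As $P$ runs over representatives of the finite group $A(k)/nA(k)$, we have
\begin{equation}\label{eq:cosets}
\overline{A(k)}=\bigcup_P\bigl(P+n\overline{A(k)}\bigr),
\end{equation}
because the right side is compact and contains $A(k)$. The identity component of $A(\A_k)$ is divisible, so we can write $x=P+ny$ with $y\in A(\A_k)$ mapping into $\overline{A(k)}$. For the corresponding $\rho$, the point $y$ lies in $\rho^{-1}(X)(\A_k)^{\MW}$, so $\rho^{-1}(X)$ has a $k$-point $Q$. Then $\rho(Q)\in X(k)$ and $x-\rho(Q)=n(y-Q)$. We conclude as in the last paragraph of the proof of Theorem~\ref{thm:precise}.
\end{proof}

\section{The converse}

Theorems~\ref{thm:main} and~\ref{thm:MWintro} are now proved. For completeness we recover the equivalences of \cite[Corollary 2.2]{Cr}, taking $T'$ to be a torsor under an abelian variety as the proof there does. Here, and only here, we use the following known result (\cite[Theorem 3.11]{Stoll} for number fields, \cite[Proposition 3.1]{CV} for function fields).
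\begin{itemize}
\item[$(*)$] Let $Z$ be a finite subscheme of an abelian variety $B$ over $k$. If some point of $Z(\A_k)$ survives $[n]:B\to B$ for all $n$, that is, comes from the profinite Selmer group of $B$, then $Z(k)\neq\emptyset$.
\end{itemize}

\begin{Proposition}
Let $X\subset T$ be a subvariety, and let $X'$ range over its pullbacks along coverings of $T$. These conditions are equivalent:
\begin{enumerate}
\item $X$ satisfies $\WAdesc$;
\item every $X'$ satisfies $\HPdesc$;
\item every $X'$ satisfies $\WAdesc$.
\end{enumerate}
\end{Proposition}

\begin{proof}
A composite of coverings is a covering, so (2) implies (3) by Theorem~\ref{thm:precise}. Taking the identity covering shows that (3) implies (1).

Assume (1). Let $g:T'\to T$ be a covering with isogeny $\phi:A'\to A$, and let $y\in X'(\A_k)^{\fdesc}$. Then $g(y)$ is the limit in $T(\A_k)_\bullet$ of a sequence $P_j\in X(k)$. The group $A(k)/\phi A'(k)$ is finite, so after passing to a subsequence we have $P_j=P_1+\phi(Q_j)$, with $Q_j\in A'(k)$ converging in $A'(\A_k)_\bullet$. Since $\phi$ is surjective on the identity components of the adelic groups, the limit has a representative $z\in A'(\A_k)$ with $g(y)=P_1+\phi(z)$. Thus $y-z$ is an adelic point of the finite scheme $Z=g^{-1}(P_1)\subset X'$.

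Embed $T'$ in $B=\Res_{L/k}A'_L$ as in the proof of Theorem~\ref{thm:main}. This embedding is equivariant for $A'\subset B$. The points of $B(\A_k)$ that survive $[n]$ form a group. It contains $y$ by assumption and $z$ by \eqref{eq:cosets}, so it contains $y-z$. Now $(*)$ gives $Z(k)\ne\emptyset$, which proves (2).
\end{proof}

\end{document}
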